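\documentclass[12pt]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\DEF}{\sl}
\newcommand{\conv}{\mathop{\mathrm{conv}}}
\newcommand{\xc}{\mathop{\mathrm{xc}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Counting extended formulations of polygons\\ with Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiorini, Rothvo\ss{} and Tiwary (2012) showed that some $n$-gons with vertices in $[2n] \times [4n^2]$ have extension complexity $\Omega(\sqrt{n}/\sqrt{\log n})$. We give a short proof of this theorem that needs only Farkas' lemma and the pigeonhole principle. To an extension with $r$ facets we attach a Gram matrix of order $r+3$, and we show that $O(\log n)$ bits of each entry suffice to tell the polygons apart. The same proof gives the bound $\sqrt{n}/10$ on the grid $[n^2] \times [n^4]$, and also applies to 0/1-polytopes.
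\end{abstract}

\section{Introduction}

Let $P$ be a polytope in $\mathbb{R}^d$. A polytope $Q$ is an {\DEF extension} of $P$ if $\pi(Q) = P$ for some linear map $\pi$. The least number of facets of such a $Q$ is the {\DEF extension complexity} $\xc(P)$. It measures how many inequalities a linear program for $P$ requires once auxiliary variables are allowed. We refer to Yannakakis~\cite{Yannakakis91} for the foundations of the subject and to Kaibel~\cite{Kaibel11} for a survey.

Auxiliary variables can help a great deal even in the plane: by work of Ben-Tal and Nemirovski~\cite{BN01}, regular $n$-gons have extension complexity $O(\log n)$. Fiorini, Rothvo\ss{} and Tiwary~\cite{FRT12} proved that other polygons behave differently. A short dimension count, which we do not revisit, gives them $\xc(P) \geqslant \sqrt{2n}$ when the vertex coordinates are algebraically independent; see Padrol~\cite{Padrol16} for a sharper version. Their main effort goes into polygons with small integer coordinates. They show~\cite[Theorem~8]{FRT12} that for every $n \geqslant 3$ some convex $n$-gon with vertices in $[2n] \times [4n^2]$ has extension complexity $\Omega(\sqrt{n}/\sqrt{\log n})$, where $[k] := \{1,\ldots,k\}$. This is the theorem we reprove.

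The two earlier proofs that we know of both compare the number of polygons with the number of small extensions, and both have to cope with the real coefficients of an extension. The original proof follows Rothvo\ss~\cite{Rothvoss13}. It bounds the coefficients of an integral description of the polygon, balances a factorization of the slack matrix, and selects a subsystem of maximum volume. It then rounds this subsystem and checks, using Cramer's rule, that the set of integer solutions survives. Bri\"et, Dadush and Pokutta~\cite{BDP15} carried this method over to semidefinite extensions. A simpler proof, which also covers the semidefinite case, is due to Averkov, Kaibel and Weltge~\cite{AKW18}. They normalize the extension with John's ellipsoid, estimate how far its projection moves in Hausdorff distance when the coefficients are perturbed, and finish with a volume packing argument.

We keep the counting strategy but encode a different object. We append to each vertex a $1$ and the slacks of a point of $Q$ above it, and add up the matrices $ww^T$ over the resulting vectors $w$. By Farkas' lemma, a valid inequality for $P$ yields a linear equation satisfied by all these vectors, and so a zero of the quadratic form of the sum. For a polygon that violates the inequality, the corresponding form is at least $1$ at the same point. Hence the two sums cannot be close. No subsystem or ellipsoid has to be chosen, and no perturbed linear program has to be analyzed.

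In Section~\ref{sec:slack}, we derive the one fact about extensions that we need. It is a form of the easy half of Yannakakis' factorization theorem~\cite{Yannakakis91}, with a scaling similar to that of~\cite{Rothvoss13}.

In Section~\ref{sec:grid}, we prove the lower bound, with an explicit constant and for grids of any width $m \geqslant 2n$. The polygons are those of~\cite{FRT12}, and the line that separates two of them is the one used in~\cite{AKW18}. To our knowledge, the encoding by a Gram matrix has not been used for this purpose before.

\section{Slack vectors and valid inequalities}\label{sec:slack}

We use the affine form of Farkas' lemma~\cite[Corollary~7.1h]{Schrijver86}. Let $g_1, \ldots, g_r$ be affine functions on a real affine space of finite dimension, such that the polyhedron $\{y \mid g_1(y) \geqslant 0, \ldots, g_r(y) \geqslant 0\}$ is non-empty. Then every affine function that is non-negative on this polyhedron equals $t_0 + \sum_{i=1}^r t_i g_i$ for some reals $t_0, \ldots, t_r \geqslant 0$.

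\begin{lem}\label{lem:slack}
Let $P$ be a polytope of dimension at least $1$ with $\xc(P) \leqslant r$. There are vectors $u_v \in [0,1]^r$, one for each vertex $v$ of $P$, with the following property. For every affine function $f$ with $0 \leqslant f \leqslant \Delta$ on $P$, there exist $t_0 \in [0,\Delta]$ and $t \in [0,\Delta]^r$ such that
\[
f(v) = t_0 + t^T u_v \quad \text{for all vertices $v$ of $P$.}
\]
\end{lem}

\begin{proof}
Let $P = \pi(Q)$, where $Q$ is a polytope with at most $r$ facets. Within its affine hull, $Q$ is described by facet inequalities $g_1 \geqslant 0, \ldots, g_r \geqslant 0$ (repeat one if there are fewer than $r$). Scale each $g_i$ so that its maximum on $Q$ is $1$. For each vertex $v$, pick $y_v \in Q$ with $\pi(y_v) = v$ and let $u_v := (g_1(y_v), \ldots, g_r(y_v))$.

Given $f$, Farkas' lemma yields $f \circ \pi = t_0 + \sum_{i=1}^r t_i g_i$ with $t_0, \ldots, t_r \geqslant 0$. Evaluating at $y_v$ gives the identity. Evaluating at a point of $Q$ where $g_i = 1$ gives $t_0 + t_i \leqslant \Delta$.
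\end{proof}

We call $u_v$ the {\DEF slack vector} of $v$.

\section{Polygons on a grid}\label{sec:grid}

Fix integers $n \geqslant 3$ and $m \geqslant 2n$. For each $n$-element set $X \subseteq [m]$, let
\[
P_X := \conv\{(z,z^2) \mid z \in X\}\ .
\]
Since the parabola is strictly convex, $P_X$ is an $n$-gon with vertices in $[m] \times [m^2]$. Let $r$ be the largest extension complexity among these $\binom{m}{n}$ polygons. An extension of a polygon has at least three facets, and $P_X$ is an extension of itself. Thus $3 \leqslant r \leqslant n$, and in particular $r + 3 \leqslant 2r \leqslant m$.

For each $X$, fix slack vectors for $P_X$ as in Lemma~\ref{lem:slack}, and denote that of the vertex $(z,z^2)$ by $u^X_z \in [0,1]^r$. Define the column vectors $w^X_z$ and the {\DEF Gram matrix} $M_X$ by
\[
w^X_z := (1,\, z,\, z^2,\, u^X_z) \in [0,m^2]^{r+3}\ , \qquad
M_X := \sum_{z \in X} w^X_z \, (w^X_z)^T\ .
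\]
The entries of $M_X$ are non-negative and at most $nm^4 < m^5$. The next lemma is the heart of the proof. In it, $\|M\|_\infty$ denotes the largest absolute value of an entry of $M$.

\begin{lem}\label{lem:separation}
If $X$ and $Y$ are distinct $n$-element subsets of $[m]$, then $\|M_Y - M_X\|_\infty \geqslant m^{-6}$.
\end{lem}

\begin{proof}
Pick $k \in Y \setminus X$, and let $f(x_1,x_2) := x_2 - 2kx_1 + k^2 - 1$. Then $f(z,z^2) = (z-k)^2 - 1$. Because $k \notin X$, we have $0 \leqslant f \leqslant m^2$ at the vertices of $P_X$, and hence on $P_X$. Take $t_0 \in [0,m^2]$ and $t \in [0,m^2]^r$ from Lemma~\ref{lem:slack} applied to $P_X$ and $f$, and let
\[
c := (k^2 - 1 - t_0,\, -2k,\, 1,\, -t) \in [-m^2,m^2]^{r+3}\ .
\]
By the choice of $t_0$ and $t$, and because $t_0$, $t$ and $u^Y_k$ are non-negative,
\begin{align*}
c^T w^X_z &= f(z,z^2) - t_0 - t^T u^X_z = 0 \quad \text{for all } z \in X\ ,\\
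c^T w^Y_k &= f(k,k^2) - t_0 - t^T u^Y_k \leqslant -1\ .
\end{align*}
Therefore $c^T M_X c = \sum_{z \in X} (c^T w^X_z)^2 = 0$, whereas $c^T M_Y c \geqslant (c^T w^Y_k)^2 \geqslant 1$. As $\|c\|_1 \leqslant (r+3)m^2 \leqslant m^3$, we obtain
\[
1 \leqslant c^T (M_Y - M_X)\, c \leqslant \|c\|_1^2 \, \|M_Y - M_X\|_\infty \leqslant m^6 \, \|M_Y - M_X\|_\infty\ . \qedhere
\]
\end{proof}

It remains to count. Logarithms are to the base $2$.

\begin{thm}\label{thm:grid}
For all integers $n \geqslant 3$ and $m \geqslant 2n$, some convex $n$-gon $P$ with vertices in $[m] \times [m^2]$ satisfies
\[
\xc(P) \geqslant \frac{1}{7} \sqrt{\frac{n \log (m/n)}{\log m}}\ .
\]
In particular, some convex $n$-gon $P$ with vertices in $[2n] \times [4n^2]$ has $\xc(P) \geqslant \frac{1}{7}\sqrt{n / \log (2n)}$.
\end{thm}

\begin{proof}
Round down every entry of $m^6 M_X$ to an integer. This gives an $(r+3) \times (r+3)$ matrix with entries in $\{0, \ldots, m^{11}-1\}$. By Lemma~\ref{lem:separation}, different sets $X$ give different matrices. Hence
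\[
\left(\frac{m}{n}\right)^n \leqslant \binom{m}{n} \leqslant m^{11(r+3)^2} \leqslant m^{44r^2}\ .
\]
Taking logarithms gives the first statement, and $m = 2n$ gives the second.
\end{proof}

The second statement is the theorem of~\cite{FRT12}. For $m = n^2$, we get an $n$-gon with vertices in $[n^2] \times [n^4]$ and $\xc(P) \geqslant \sqrt{n}/10$. This recovers the bound for linear extensions in~\cite[Corollary~9]{AKW18}, where the constant is $1/15$.

The argument also gives Rothvo\ss' exponential lower bound for 0/1-polytopes~\cite{Rothvoss13}. For $d \geqslant 2$, let $X$ range over the subsets of $\{0,1\}^d$ of size $2^{d-1}$, and let $r$ be the maximum of $\xc(\conv(X))$. Each $\conv(X)$ is the image of a simplex with $2^{d-1}$ facets, so $r \leqslant 2^{d-1}$. Build $M_X$ from the vectors $(1,z,u^X_z) \in [0,1]^{r+d+1}$ with $z \in X$, so that its entries lie in $[0,2^{d-1}]$. For $k \in Y \setminus X$, use the function
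\[
f(x) := \sum_{i \,:\, k_i = 0} x_i + \sum_{i \,:\, k_i = 1} (1-x_i) - 1\ ,
\]
which takes values in $[0,d-1]$ on $\conv(X)$ and the value $-1$ at $k$. The entries of $c$ are now at most $d$ in absolute value, so the proof of Lemma~\ref{lem:separation} gives $\|M_Y - M_X\|_\infty \geqslant (d(r+d+1))^{-2} \geqslant 2^{-O(d)}$. There are at least $2^{2^{d-1}}$ sets $X$. Counting as before, we find $2^{d-1} \leqslant O(d) \cdot (r+d+1)^2$, that is, $r = \Omega(2^{d/2}/\sqrt{d})$.

\section{Concluding Remarks}

The proof shows where the bound on the grid $[2n] \times [4n^2]$ comes from: a set $X$ carries $\Theta(n)$ bits, and it is determined by $O(r^2)$ numbers of $O(\log n)$ bits each. We do not know whether the factor $\sqrt{\log n}$ can be removed on this grid. For arbitrary $n$-gons, the best upper bound we know of is Shitov's $O(n^{2/3})$~\cite{Shitov20}. Kwan, Sauermann and Zhao~\cite{KSZ22} proved the bound $O(\sqrt{n})$ for polygons inscribed in a circle. Whether it holds for all polygons remains open; see~\cite{BHKL26} for a recent discussion.

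\end{document}
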